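# A short proof of unique prime factorization for infinite tensor product factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Isono's unique prime factorization theorem for infinite tensor products of factors of arbitrary type. We express amenability relative to a tensor factor by a completely positive map on $\mathbb B(L^2M)$. Such maps can be composed, and one composition argument gives the existence, injectivity and surjectivity of the matching between tensor components. The proof uses no continuous cores, operator valued weights or fusion of bimodules.

## 1. Introduction

All von Neumann algebras have separable predual, and *amenable* means injective. A subalgebra is *with expectation* if it is the range of a faithful normal conditional expectation. We recall the definitions of [Is17], for unital subalgebras $P,Q,B\subset M$ with expectation.

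* $P\preceq_M B$ means that there are projections $p\in P$ and $f\in B$, a unital normal $*$-homomorphism $\theta:pPp\to fBf$ whose range is with expectation, and a nonzero partial isometry $v\in fMp$ such that $va=\theta(a)v$ for $a\in pPp$.
* $Q\lessdot_M B$ means that there is a conditional expectation $\langle M,B\rangle\to Q$ that is faithful and normal on $M$. Here $\langle M,B\rangle$ is the commutant of the right action of $B$ on $L^2(M)$.
* $M$ has a *large centralizer* if it has a finite subalgebra $D$ with expectation such that $D'\cap M\subset D$.
* A factor $A$ is in the *class $\mathcal P$* if it is non-amenable, has a large centralizer, and has the following property. Whenever $B\bar\otimes A=P\bar\otimes Q$ for factors $B,P,Q$ and $B$ has a large centralizer, either $P\preceq_{B\bar\otimes A}B$ or $Q\lessdot_{B\bar\otimes A}B$.
* A factor is *semiprime* if in each of its decompositions $P\bar\otimes Q$, one of $P,Q$ is amenable.

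**Theorem** (Isono [Is17, Theorem A]). *Let $X,Y\subset\{1,2,\dots\}$. Let $M_m$ $(m\in X)$ be factors in $\mathcal P$ and $N_n$ $(n\in Y)$ non-amenable factors, with faithful normal states $\varphi_m$ and $\psi_n$. Let $M_0,N_0$ be amenable factors, possibly trivial, and suppose that*
$$M=\overline{\bigotimes}_{m\in X}(M_m,\varphi_m)\ \bar\otimes\ M_0=\overline{\bigotimes}_{n\in Y}(N_n,\psi_n)\ \bar\otimes\ N_0 .$$
*Then there is an injection $\sigma:Y\to X$ with $M_{\sigma(n)}\preceq_M N_n$ for all $n\in Y$.*

*If all $N_n$ are semiprime, then $\sigma$ is bijective, and there are nonzero projections $p_n\in M_{\sigma(n)}$, $q_n\in N_n$ and amenable factors $R_n$ such that*
$$p_nM_{\sigma(n)}p_n\ \bar\otimes\ R_n\cong q_nN_nq_n\qquad(n\in Y).$$

### Previous work

Unique prime factorization was discovered by Ozawa and Popa [OP]. For finite tensor products of type III factors see [HI, Is25], and for infinite tensor products of $\mathrm{II}_1$ factors see [Is16]. The only proof of the theorem above that I know is Isono's. Its main parts are:

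1. a characterization of relative amenability through continuous cores, with transitivity and stability under tensor products as consequences [Is17, Appendix and 3.2–3.6];
2. an intersection lemma modelled on [PV, Proposition 2.7], proved by fusing bimodules over the core, and a separate lemma for infinite intersections [Is17, 3.7 and 3.8];
3. a type-by-type approximation of states, which produces large centralizers [Is17, §2];
4. for surjectivity, a second run of the argument with the two decompositions exchanged, which needs a version for corners and the stability of $\mathcal P$ under amplification.

Later results can replace some of these parts by citations. Bannon, Marrakchi and Ozawa [BMO, Corollary A.2], following Haagerup, pass from conditional expectations to weak containment in all types. They use the Pisier–Haagerup interpolation theorem and self-polar forms. Isono and Marrakchi [IM, Proposition 2.5] treat limits of basic constructions. Part 3 also follows from Houdayer and Marrakchi's solution of Connes' bicentralizer problem [HM].

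### What is new

The theorem is Isono's, and the contribution of this note is the proof.

* Lemma 1, a few lines long, replaces both lemmas of part 2. It also gives injectivity and surjectivity, so part 4 and the permanence properties in part 1 are not needed.
* What remains of part 1 is Proposition 2, which we prove directly from one resolvent estimate. Its case $Q=M$ recovers the implication from [BMO] mentioned above, for separable preduals, without interpolation or self-polar forms.

Section 4 contains short proofs of two known auxiliary facts. We use no result of [Is17], [BMO], [IM] or [HM], and from intertwining theory we use only the definition. Apart from textbook material [Ta], the only inputs are three classical theorems stated before Lemma 5. They serve only to check the large centralizer hypothesis in the definition of $\mathcal P$.

## 2. Composing completely positive maps

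Let $M$ be a factor in standard form on $H=L^2(M)$. We write $\zeta x=x^\circ\zeta=Jx^*J\zeta$ for the right action, so that $M'=M^\circ$. A subfactor $A\subset M$ is a *tensor factor* if $M=A\bar\otimes A^c$, where $A^c=A'\cap M$. Tensor factors are with expectation. Recall that a unital completely positive (ucp) map is bimodular over any $*$-subalgebra that it fixes pointwise.

**Definition.** Let $A$ be a tensor factor of $M$ and $Q\subset M$ a von Neumann subalgebra. We write $Q\perp A$ if there is a ucp map
$$\Phi:\mathbb B(H)\to A'\subset\mathbb B(H)$$
that fixes $A^c$ and $Q^\circ$ pointwise.

**Lemma 1.** *Let $A_1,A_2,\dots$ be finitely or countably many mutually commuting tensor factors that generate $M$. If $Q\subset M$ is with expectation and $Q\perp A_i$ for all $i$, then $Q$ is amenable.*

*Proof.* Let $\Phi_i$ witness $Q\perp A_i$. For $j\ne i$, the map $\Phi_i$ fixes $A_j\subset A_i^c$ pointwise, so it maps $A_j'$ into itself. Hence $\Phi_k\circ\dots\circ\Phi_1$ has range in $A_1'\cap\dots\cap A_k'$ and fixes $Q^\circ$ pointwise. Take the last of these compositions, or a point-ultraweak cluster point if there are infinitely many. This is a ucp map $\mathbb B(H)\to M'=M^\circ$ that fixes $Q^\circ$ pointwise. Composing it with an expectation $M^\circ\to Q^\circ$ shows that $Q^\circ$, and hence $Q$, is injective. ∎

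We record three immediate properties of $\perp$.

**(P1)** *If $Q\perp A$ and $Q_1\subset uQu^*$ for a unitary $u\in M$, then $Q_1\perp A$.*

Indeed, replace $\Phi$ by $\operatorname{Ad}w\circ\Phi\circ\operatorname{Ad}w^*$, where $w=JuJ\in M'$.

**(P2)** *If $A=S\bar\otimes R$ with $R$ amenable, then $(R\bar\otimes A^c)\perp A$. In particular $A^c\perp A$ always holds, and $M\perp A$ if $A$ is amenable.*

Indeed, on $H=L^2(S)\otimes L^2(R)\otimes L^2(A^c)$, take a conditional expectation onto the injective algebra $1\otimes R^\circ\bar\otimes\mathbb B(L^2(A^c))$.

**(P3)** *Let $Q\subset M$ and let $F_1,F_2$ be factors. If $Q\perp (F_1\bar\otimes A)$ in $F_1\bar\otimes M\bar\otimes F_2$, then $Q\perp A$ in $M$.*

Indeed, restrict $\Phi$ to $1\otimes\mathbb B(H)\otimes1$, and slice away the two outer legs with normal states.

## 3. From relative amenability to $\perp$

For a von Neumann algebra $\mathcal N$ and an ultrafilter $\mathcal U$, let $L^2(\mathcal N)_{\mathcal U}$ be the Hilbert space ultrapower. The algebra $\mathcal N$ acts on it coordinatewise, on the left and on the right.

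**Proposition 2.** *Let $Q\subset M\subset\mathcal N$ be unital inclusions of von Neumann algebras. Let $E:\mathcal N\to Q$ be a conditional expectation that is faithful and normal on $M$. Then, for some ultrafilter $\mathcal U$, there is an isometry $V:L^2(M)\to L^2(\mathcal N)_{\mathcal U}$ such that*
$$V(x\zeta y)=x(V\zeta)y\qquad(x\in M,\ y\in Q,\ \zeta\in L^2(M)).$$

The idea of applying Day's convexity trick to the KMS condition goes back to Connes' direct proof that injectivity implies semidiscreteness [Co79]. KMS-type states are also used to describe relative amenability in [CR, Proposition 4.2].

*Proof.* Fix a faithful normal state $\psi$ on $Q$ and put $\omega=\psi\circ E$. Let $\xi\in L^2(M)_+$, $\Delta$ and $(\alpha_t)$ be the vector, modular operator and modular group of $\omega|_M$. By Takesaki's theorem $\alpha_t(Q)=Q$, so $K=\overline{Q\xi}$ reduces $\Delta$.

Let $Q_0$ be the set of $\alpha$-entire elements of $Q$. Then $Q_0\xi$ is a core for $\Delta|_K$. For $a\in Q_0$ put $\hat a=\alpha_{-i}(a)\in Q$, so that $\hat a\xi=\Delta a\xi$. For $\rho\in\mathcal N^*$ define
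$$(\delta_a\rho)(T)=\rho(T\hat a-aT)\qquad(T\in\mathcal N).$$
The KMS condition gives $(\delta_a\omega)(T)=\psi(E(T)\hat a-aE(T))=0$.

*Step 1. There is a bounded net of faithful normal positive functionals $\rho_k$ on $\mathcal N$, converging weak\* to $\omega$, such that for each $a\in Q_0$ and all large $k$,*
$$|(\delta_a\rho_k)(T)|\le\varepsilon_k(a)\,\rho_k(T^*T+TT^*)^{1/2}\quad(T\in\mathcal N),\qquad\text{where }\varepsilon_k(a)\to0. \tag{1}$$

Fix a finite set $F\subset Q_0$, a number $0<\varepsilon<1$, and a convex weak\* neighbourhood $U$ of $\omega$. The faithful normal states in $U$ form a convex set with $\omega$ in its weak\* closure. The image of this set under $(\delta_a)_{a\in F}$ is a convex subset of $(\mathcal N_*)^F$ with $0$ in its weak closure, hence in its norm closure. So there is a faithful normal state $\mu\in U$ with $\sum_{a\in F}\|\delta_a\mu\|\le\varepsilon^2$.

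Using the polar decomposition of normal functionals, write $\delta_a\mu=\nu_a(\,\cdot\,w_a)$, where $w_a$ is a partial isometry, $\nu_a\in\mathcal N_*^+$ and $\|\nu_a\|=\|\delta_a\mu\|$. Put $\nu=\sum_{a\in F}\nu_a$, so that $\|\nu\|\le\varepsilon^2$. For $a\in F$, the Cauchy–Schwarz inequality gives
$$|(\delta_a\mu)(T)|\le\varepsilon\,\nu(TT^*)^{1/2},\qquad |(\delta_a\nu)(T)|\le\varepsilon\|\hat a\|\,\nu(TT^*)^{1/2}+\varepsilon\|a\|\,\nu(T^*T)^{1/2}.$$
Thus $\rho_k=\mu+\nu$, indexed by $k=(F,\varepsilon,U)$, satisfies (1) with $\varepsilon_k(a)=\varepsilon(1+\|a\|+\|\hat a\|)$.

*Step 2. The isometry intertwines the resolvents on $K$.*

Let $\eta_k\in L^2(\mathcal N)_+$ and $\Delta_k$ be the vector and modular operator of $\rho_k$. Put
$$r_k=(1+\Delta_k)^{-1},\qquad r=(1+\Delta)^{-1}.$$
Equip the domain of $\Delta_k^{1/2}$ with the graph inner product
$$[\zeta,\zeta']=\langle\zeta,\zeta'\rangle+\langle\Delta_k^{1/2}\zeta,\Delta_k^{1/2}\zeta'\rangle .$$
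We have $[r_k\zeta,\zeta']=\langle\zeta,\zeta'\rangle$, and $\Delta_k^{1/2}T\eta_k=\eta_kT$ for $T\in\mathcal N$. Therefore, for $a\in Q_0$,
$$[\,r_k(a+\hat a)\eta_k-a\eta_k,\ T^*\eta_k\,]=\rho_k(T(a+\hat a))-\rho_k(Ta)-\rho_k(aT)=(\delta_a\rho_k)(T).$$
The vectors $T^*\eta_k$ are dense for the graph norm, and $[T^*\eta_k,T^*\eta_k]=\rho_k(TT^*+T^*T)$. So (1) yields
$$\|r_k(a+\hat a)\eta_k-a\eta_k\|\le\varepsilon_k(a)\longrightarrow0. \tag{2}$$

Take a cofinal ultrafilter $\mathcal U$. Let $\eta=(\eta_k)_{\mathcal U}$ and $\tilde r=(r_k)_{\mathcal U}$, a positive contraction on the ultrapower. Since $\rho_k\to\omega$, the formula $V(x\xi)=x\eta$ for $x\in M$ defines a left $M$-linear isometry. By (2), the operators $\tilde rV$ and $Vr$ agree on $(1+\Delta)Q_0\xi$, which is dense in $K$. Polynomial approximation gives
$$g(\tilde r)V\zeta=Vg(r)\zeta\qquad(\zeta\in K,\ g\in C[0,1]). \tag{3}$$

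*Step 3. The isometry is right $Q$-linear.*

Let $y\in Q$. Then $\xi y=\Delta^{1/2}y\xi$ lies in $K$, and $r^{1/2}(\xi y)=(1-r)^{1/2}y\xi$. The same identity holds for $(r_k,\eta_k)$, and hence for $(\tilde r,\eta)$. By (3),
$$\tilde r^{1/2}(\eta y)=(1-\tilde r)^{1/2}V(y\xi)=Vr^{1/2}(\xi y)=\tilde r^{1/2}V(\xi y).$$
So $\eta y-V(\xi y)\in\ker\tilde r$. This kernel is orthogonal to $VK$, because $VK=\overline{VrK}=\overline{\tilde rVK}$. By Pythagoras,
$$\|\eta y-V(\xi y)\|^2=\|\eta y\|^2-\|\xi y\|^2=\omega(yy^*)-\omega(yy^*)=0.$$
Hence $V(x\xi y)=x\eta y=V(x\xi)y$ for all $x\in M$. ∎

**Corollary 3.** *If $A$ is a tensor factor of $M$ and $Q\lessdot_MA^c$, then $Q\perp A$.*

*Proof.* Apply Proposition 2 to $\mathcal N=\langle M,A^c\rangle=\mathbb B(L^2(A))\bar\otimes A^c$. Its standard Hilbert space is
$$L^2(\mathcal N)=L^2(A)\otimes L^2(A)\otimes L^2(A^c)=L^2(A)\otimes H .$$
On $L^2(A)\otimes H$, an element $a\in A$ acts on the left as $a\otimes1$, an element $b\in A^c$ acts on the left as $1\otimes b$, and $y\in M$ acts on the right as $1\otimes y^\circ$. Since $V$ intertwines these actions for $y\in Q$, the ucp map
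$$\Phi(T)=V^*(1\otimes T)_{\mathcal U}V\qquad(T\in\mathbb B(H))$$
takes values in $A'$ and fixes $A^c$ and $Q^\circ$ pointwise. ∎

## 4. Two auxiliary facts

Parts (a) and (b) of the next lemma are known, and we follow the usual argument; see [OP, Proposition 12] and [HI, Lemmas 4.9 and 4.13].

**Lemma 4.** *Let $A,N$ be tensor factors of $M$ with $A\preceq_MN$. There are nonzero projections $p\in A$, $q\in N$ and a factor $R$ such that:*

*(a) $qNq\cong pAp\bar\otimes R$;*

*(b) $N^c\preceq_MA^c$;*

*(c) $A\perp N^c$, and if $R$ is amenable then also $A^c\perp N$.*

*Proof.* Take $p,f,\theta,v$ as in the definition of $\preceq$, and put $L=\theta(pAp)'\cap fNf$. The intertwining relation shows that $v^*v=pp'$ for a projection $p'\in A^c$, and that $vv^*\in L\bar\otimes N^c$. Moreover,
$$vAv^*=\theta(pAp)\,vv^*,\qquad vA^cv^*=vv^*(L\bar\otimes N^c)vv^*. \tag{4}$$
The second equality follows from the first by taking relative commutants in $vMv^*$. Since $vA^cv^*$ is a factor, so is $Lz\bar\otimes N^c$, where $z\in\mathcal Z(L)$ is the central support of $vv^*$.

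In this factor, some nonzero product of projections $qq'$, with $q\in Lz$ and $q'\in N^c$, is subequivalent to $vv^*$. Indeed, if $Lz$ or $N^c$ is of type III, then all nonzero projections of the tensor product are equivalent. If both are of type I, take $q$ and $q'$ minimal. Otherwise both are semifinite and one is of type II, so $qq'$ can have arbitrarily small trace.

Choose $w\in Lz\bar\otimes N^c$ with $ww^*=qq'$ and $w^*w\le vv^*$. Replace $v$ by $wv$, which satisfies the same intertwining relation. With a new $p'$, we now have $v^*v=pp'$ and $vv^*=qq'$. Put $S=\theta(pAp)q\cong pAp$ and $R=qLq$. Then (4) reads
$$vAv^*=Sq',\qquad vA^cv^*=R\bar\otimes q'N^cq'. \tag{5}$$

(a) By (5), $qNq\bar\otimes q'N^cq'=vMv^*=S\bar\otimes R\bar\otimes q'N^cq'$. Slicing away the last leg gives $qNq=S\bar\otimes R$.

(b) By (5), the formula $v^*yv=p\,\theta'(y)$ defines an isomorphism $\theta'$ of $q'N^cq'$ onto a tensor factor of $p'A^cp'$. It satisfies $v^*y=\theta'(y)v^*$, so $N^c\preceq_MA^c$.

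(c) We amplify to make $v$ unitary. Let $F_1=F_2=\mathbb B(\ell^2)$. In $\widetilde M=F_1\bar\otimes M\bar\otimes F_2$, put $\widetilde A=F_1\bar\otimes A$ and $\widetilde N=F_1\bar\otimes N$. Their complements are $\widetilde A^c=A^c\bar\otimes F_2$ and $\widetilde N^c=N^c\bar\otimes F_2$.

The projections $p,p',q,q'$ are infinite in $\widetilde A,\widetilde A^c,\widetilde N,\widetilde N^c$ respectively. They are therefore the range projections of isometries $s,s',t,t'$ in these factors. Then $u=(tt')^*vss'$ is a unitary, and $u\widetilde Au^*=t^*(F_1\bar\otimes S)t$. Consequently
$$\widetilde N=u\widetilde Au^*\ \bar\otimes\ t^*Rt,\qquad u\widetilde A^cu^*=t^*Rt\ \bar\otimes\ \widetilde N^c .$$
By (P2) and (P1) we get $A\perp\widetilde N^c$ in $\widetilde M$, and also $A^c\perp\widetilde N$ if $R$ is amenable. Now apply (P3). ∎

Call a faithful normal state $\varphi$ on a factor $F$ *large* if its centralizer satisfies $F_\varphi'\cap F\subset F_\varphi$. If $F$ has a large centralizer, witnessed by $D$, then it has a large state: compose a faithful normal tracial state on $D$ with the expectation onto $D$. We use three classical theorems.

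* On a factor not of type $\mathrm{III}_1$, every faithful normal state is large [Co73, Théorèmes 4.2.1 and 5.2.1]. The semifinite case is immediate, because an element of $F_\varphi'\cap F$ commutes with the density of $\varphi$.
* On a factor of type $\mathrm{III}_1$, the unitary orbit of any normal state is norm dense in the normal states [CS].
* An amenable factor of type $\mathrm{III}_1$ has a faithful normal state with $F_\varphi'\cap F=\mathbb C$ [Ha].

Together they show that, *on a factor that is amenable or has a large centralizer, the large states are norm dense in the normal states.*

**Lemma 5** (cf. [Is17, Corollary 2.5]). *Let $B=\overline\bigotimes_j(F_j,\varphi_j)$ be a finite or countable tensor product of factors with faithful normal states. If each $F_j$ is amenable or has a large centralizer, then $B$ has a large centralizer.*

*Proof.* Choose large states $\omega_j$ with $\sum_j\|\omega_j-\varphi_j\|<\infty$. By the Powers–Størmer inequality, the corresponding vectors in the positive cones satisfy
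$$\sum_j\big(1-\langle\xi_{\omega_j},\xi_{\varphi_j}\rangle\big)\le\tfrac12\sum_j\|\omega_j-\varphi_j\|<\infty .$$
So the two sequences of vectors define the same infinite tensor product Hilbert space, and $B=\overline\bigotimes_j(F_j,\omega_j)$.

Put $D_j=(F_j)_{\omega_j}$. The algebra $D=\overline\bigotimes_j(D_j,\omega_j)$ is finite and with expectation in $B$. Let $x\in D'\cap B$. Its state-preserving expectation onto $\overline\bigotimes_{j\le k}F_j$ lies in $\overline\bigotimes_{j\le k}(D_j'\cap F_j)\subset D$. These expectations converge strongly to $x$, so $x\in D$. ∎

## 5. Proof of the theorem

**Existence of $\sigma$.** Fix $n\in Y$. For each $m\in X$, the factor $M_m^c$ has a large centralizer by Lemma 5. Apply the definition of $\mathcal P$ to
$$M_m^c\ \bar\otimes\ M_m=N_n^c\ \bar\otimes\ N_n .$$
Either $N_n^c\preceq_MM_m^c$ or $N_n\lessdot_MM_m^c$. By Lemma 4(b) and Corollary 3, this gives
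$$M_m\preceq_MN_n\qquad\text{or}\qquad N_n\perp M_m .$$
Also $N_n\perp M_0$ by (P2). If the second alternative held for every $m\in X$, Lemma 1 would make $N_n$ amenable. So we can choose $\sigma(n)\in X$ with $M_{\sigma(n)}\preceq_MN_n$.

**Injectivity.** Suppose that $\sigma(n)=\sigma(k)=m$ with $k\neq n$. Since $N_k$ is a tensor factor of $N_n^c$, we have both $M_m\preceq_MN_n$ and $M_m\preceq_MN_n^c$. Lemma 4(c) gives $M_m\perp N_n^c$ and $M_m\perp N_n$. By Lemma 1, $M_m$ is amenable, a contradiction.

**The isomorphisms.** Assume from now on that all $N_n$ are semiprime. Lemma 4 applied to $M_{\sigma(n)}\preceq_MN_n$ gives
$$q_nN_nq_n\cong p_nM_{\sigma(n)}p_n\ \bar\otimes\ R_n .$$
Amplifying, we get $N_n\cong(p_nM_{\sigma(n)}p_n)^t\bar\otimes R_n$. Here $t=\infty$ if $N_n$ is infinite, and $t=\tau(q_n)^{-1}$ if $N_n$ is a $\mathrm{II}_1$ factor with tracial state $\tau$. The first tensor component is stably isomorphic to $M_{\sigma(n)}$, so it is non-amenable. By semiprimeness, $R_n$ is amenable.

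**Surjectivity.** Since $R_n$ is amenable, Lemma 4(c) gives $M_{\sigma(n)}^c\perp N_n$ for every $n\in Y$. Suppose that $m\in X\setminus\sigma(Y)$. Then $M_m\subset M_{\sigma(n)}^c$, so $M_m\perp N_n$, for every $n\in Y$. Also $M_m\perp N_0$ by (P2). By Lemma 1, $M_m$ is amenable, a contradiction. ∎

**Remark.** The product states entered only through Lemma 5. The same proof therefore applies to any two countable families $(M_m)$ and $(N_n)$ of mutually commuting tensor factors, each generating $M$, with the same hypotheses on the individual factors, provided that every $M_m^c$ $(m\in X)$ has a large centralizer. By the recent preprint [HM, Theorem C], together with [Ha, Theorem 3.1], this last condition is automatic.
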